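# Graded Algebraic Theories without Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the finitarity hypothesis from the equivalence between graded algebraic theories, graded Lawvere theories and graded monads on sets. For ordinary monads, the algebras are then still cocomplete and monadic over their carriers. For graded monads this can fail, and we determine exactly when it does. We give a combinatorial condition on an arbitrary small strict monoidal category that holds if and only if every monad graded by it is presented by a theory with free models on all graded sets. For a large class of ordered monoids, including all finite ones and all quantales, the condition reduces to two elementary properties of residuals.

## 1 Introduction

Monads on $\mathbf{Set}$ are equivalent to algebraic theories that have free models [8]. No bound on arities is needed, so the correspondence covers effects such as unbounded nondeterminism and continuations. The models of every such theory are monadic over $\mathbf{Set}$ and have all small colimits.

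*Graded monads* [5, 12] index computations by the objects of a monoidal category $\mathbf M$ and give semantics to effect systems. Kura [7] proved that *finitary* $\mathbf M$-graded monads on $\mathbf{Set}$ are equivalent to finitary graded algebraic theories and to graded Lawvere theories. Later work allows arguments of different grades, still with finite arities [6, 10]. Unbounded arities have been considered for $\mathbf M=(\mathbb N,+)$ [3, 11].

This paper treats all graded monads on $\mathbf{Set}$, for every $\mathbf M$. A model of a graded theory is carried by a *graded set*, that is, a functor $\mathbf M\to\mathbf{Set}$. The graded monad, however, records only the models freely generated in the unit grade. When arities are bounded, free models on arbitrary graded sets exist anyway. When they are unbounded, an operation may be applied to elements that were produced in different ways at different grades. Multiplication need not flatten such an expression, and the process of generating a model may never stop. Whether this can happen depends on $\mathbf M$.

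Our contributions are the following.

- We extend Kura's equivalences to all $\mathbf M$-graded monads on $\mathbf{Set}$ (Theorem 7). This step adapts known arguments.
- We define a combinatorial property of $\mathbf M$, called *tameness*. Our main result (Theorem 12) is that theories with free models on all graded sets are equivalent to graded monads **if and only if** $\mathbf M$ is tame. Tameness is also equivalent to monadicity of all categories of graded algebras, to their cocompleteness, and to the existence of binary coproducts in them. The theorem holds for every small strict monoidal category.
- We make the criterion explicit for ordered monoids with enough residuals (Theorem 20). For instance, join-semilattices and $(\mathbb N,+,\le)$ are tame, whereas nontrivial groups and $(\mathbb N,\times,\le)$ are not.

## 2 Preliminaries

### 2.1 Conventions

We work in ZFC with a Grothendieck universe. A set is *small* if it is in bijection with a member of the universe, and $\mathbf{Set}$ is the category of members of the universe. Arities, sets of variables and ordinals are small.

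We fix a small strict monoidal category $(\mathbf M,\otimes,I)$ and write $ab$ for $a\otimes b$ on objects. For a graded set $A$, we write $c\cdot y$ for $A(c)(y)$ and call this a *coercion*. A *graded subset* is a subfunctor. Graded sets, algebras and models have small carriers unless we call them *large*, in which case there is no restriction on size.

### 2.2 Graded Monads and Their Algebras

We describe lax monoidal functors $\mathbf M\to[\mathbf{Set},\mathbf{Set}]$ in terms of substitution.

**Definition 1.** An *$\mathbf M$-graded monad* $T$ consists of:

- a graded set $a\mapsto T_aX$ for each $X\in\mathbf{Set}$;
- a function $\eta:X\to T_IX$;
- an element $t[s]\in T_{ab}Y$ for each $t\in T_aX$ and $s:X\to T_bY$, natural in $a$ and $b$.

These must satisfy
$$\eta(x)[s]=s(x),\qquad t[\eta]=t,\qquad t[s][s']=t[x\mapsto s(x)[s']].$$
Morphisms are families of maps of graded sets preserving $\eta$ and substitution. We write $\mathbf{GMnd}^\infty_{\mathbf M}$ for the resulting category.

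**Definition 2** ([4]). A *$T$-algebra* is a graded set $A$ with an element $t[y]\in A(au)$ for each $t\in T_aX$ and $y:X\to A(u)$, natural in $a$ and $u$, such that
$$\eta(x)[y]=y(x),\qquad t[s][y]=t[x\mapsto s(x)[y]].$$
Algebras and their homomorphisms form a category $\mathrm{Alg}(T)$.

We call $T$ *bounded* if every large $T$-algebra generated by a small graded subset is small.

**Lemma 3.** *If $T$ is bounded, then $\mathrm{Alg}(T)$ is cocomplete and the forgetful functor $U:\mathrm{Alg}(T)\to[\mathbf M,\mathbf{Set}]$ is monadic.*

*Proof.* Given a graded set $G$, form the product of the algebras $A$ over all maps $G\to UA$. This is a large algebra. The subalgebra generated by the image of $G$ is small. It is free on $G$: the projections give existence of extensions, and generation gives uniqueness. Taking the product over all cocones on a small diagram constructs its colimit in the same way.

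An algebra structure is equivalently a family of maps $T_a(A(u))\to A(au)$ subject to equations. Split coequalizers are preserved by every functor, so $U$ creates coequalizers of $U$-split pairs. Beck's theorem [9, VI.7] now applies. ∎

## 3 Infinitary Graded Theories

### 3.1 Algebraic Theories

A *signature* $\Sigma$ is a possibly large set of symbols $f$, each with an arity $J\in\mathbf{Set}$ and a grade $a\in\mathbf M$. *Terms* over $X$ are generated as follows.

- A variable $x\in X$ has grade $I$.
- If $t$ has grade $m$ and $\alpha:m\to m'$, then $c_\alpha(t)$ has grade $m'$.
- If $f$ has arity $J$ and grade $a$, and every $t_i$ has grade $b$, then $f_b(t_i)_{i\in J}$ has grade $ab$. We usually omit the subscript $b$.

A *$\Sigma$-structure* is a graded set $A$ with maps $f:A(u)^J\to A(au)$ natural in $u$. A term $t$ of grade $m$ then defines natural maps $|t|:A(u)^X\to A(mu)$, where $c_\alpha$ acts by $\alpha\otimes u$.

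**Definition 4.** A *graded theory* $\mathcal T=(\Sigma,E)$ is a signature together with a possibly large set of equations between terms of equal grade. A *model* is a $\Sigma$-structure satisfying $E$. We write $s\equiv t$ if $|s|=|t|$ in every model.

The theory is *tractable* if, for each $X$, there is only a small set of $\equiv$-classes of terms over $X$. It is *varietal* if the forgetful functor from models to graded sets has a left adjoint.

**Lemma 5.** *Every varietal theory is tractable.*

*Proof.* Let $F$ be free on $X\times\mathbf M(I,-)$. For a model $A$ and $y:X\to A(u)$, the shift $A(-\otimes u)$ is again a model. Hence $y$ induces a homomorphism $F\to A(-\otimes u)$, which sends the value of a term $t$ at the generators to $|t|(y)$. Terms with the same value in $F$ are therefore equivalent. ∎

Substitution of terms satisfies $|t[s]|(y)=|t|(x\mapsto |s(x)|(y))$. Thus, for a tractable theory $\mathcal T$, the $\equiv$-classes of terms form a graded monad $T^{\mathcal T}$.

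Let $\mathcal T$ and $\mathcal T'$ be tractable. Suppose that $\varphi$ assigns an element of $T^{\mathcal T'}_aJ$ to each symbol of $\mathcal T$ with arity $J$ and grade $a$. Extend it to terms by
$$\bar\varphi(x)=\eta(x),\qquad \bar\varphi(c_\alpha t)=\alpha\cdot\bar\varphi(t),\qquad \bar\varphi(f(t_i)_i)=\varphi(f)[i\mapsto\bar\varphi(t_i)].$$
As in [7], $\varphi$ is a *morphism* if $\bar\varphi$ identifies the two sides of each equation of $\mathcal T$. Morphisms are composed by means of $\bar\varphi$. We obtain a category $\mathbf{GS}^\infty_{\mathbf M}$ of tractable theories, with a full subcategory $\mathbf{GVar}_{\mathbf M}$ of varietal theories.

### 3.2 Lawvere Theories

In a category enriched in $[\mathbf M,\mathbf{Set}]$ under Day convolution, morphisms have grades, and $f\circ g$ has grade $ab$ when $f$ has grade $a$ and $g$ has grade $b$. The next definition allows arbitrary arities in Kura's description of cotensors by projections.

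**Definition 6.** An *infinitary graded Lawvere theory* is an $[\mathbf M,\mathbf{Set}]$-category $\mathbf L$ whose objects are those of $\mathbf{Set}$, equipped with projections $\pi_x\in\mathbf L(X,1)I$ for $x\in X$. The projection for $X=1$ is the identity, and each map
$$\mathbf L(Y,X)m\to(\mathbf L(Y,1)m)^X,\qquad g\mapsto(\pi_x\circ g)_x,$$
must be bijective. We write $\langle-\rangle$ for its inverse. Identity-on-objects enriched functors preserving projections give a category $\mathbf{GLaw}^\infty_{\mathbf M}$.

### 3.3 Equivalence

**Theorem 7.** *We have $\mathbf{GS}^\infty_{\mathbf M}\simeq\mathbf{GMnd}^\infty_{\mathbf M}\simeq\mathbf{GLaw}^\infty_{\mathbf M}$. The category of models of a tractable theory $\mathcal T$ is isomorphic to $\mathrm{Alg}(T^{\mathcal T})$ over $[\mathbf M,\mathbf{Set}]$.*

*Proof.* A model becomes an algebra by $[t][y]=|t|(y)$. An algebra becomes a $\Sigma$-structure by $f(y)=[f(x_i)_i][y]$. In this structure $|t|(y)=[t][y]$, by induction on $t$. It is therefore a model, and the two constructions are mutually inverse.

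Let $\varphi:\mathcal T\to\mathcal T'$ be a morphism. Every $T^{\mathcal T'}$-algebra becomes a model of $\mathcal T$ with $|t|(y)=\bar\varphi(t)[y]$. Taking the algebra $T^{\mathcal T'}X$ and $y=\eta$ shows that $\bar\varphi$ respects $\equiv$. By induction it preserves substitution, so it is a morphism of graded monads. Conversely, a morphism of graded monads is $\bar\varphi$ for a unique $\varphi$, given by its values on the terms $f(x_i)_i$. Thus $\mathcal T\mapsto T^{\mathcal T}$ is fully faithful.

Given a graded monad $T$, take a symbol of arity $X$ and grade $a$ for every element of $T_aX$. Take as equations all pairs of terms that evaluate to the same element of $T$. Each $TX$ is a model, so $\equiv$ is exactly the kernel of evaluation. Evaluation is surjective, so this theory is tractable and induces $T$.

Finally, $T$ gives a Lawvere theory with $\mathbf L(Y,X)m=(T_mY)^X$ and composition by substitution. Conversely, $\mathbf L$ gives a graded monad with $T_mX=\mathbf L(X,1)m$, $\eta(x)=\pi_x$ and $t[s]=t\circ\langle s\rangle$. The laws of Definition 1 correspond to the projection, identity and associativity laws. The bijections of Definition 6 make these constructions inverse up to natural isomorphism. ∎

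On finitary theories, $\mathcal T\mapsto T^{\mathcal T}$ is the construction of [7]. Every finitary theory is varietal. It remains to decide when the same is true of every tractable theory.

## 4 Tame Gradings

### 4.1 Ports and Routes

A port records the grade of an operation, the grade of its arguments, and a coercion of its result.

**Definition 8.** A *port into $v$* is a triple $p=(a,u,w)$ with $w:au\to v$. We put $\mathbf 1_v=(I,v,\mathrm{id})$.

For ports into the same object, $(a,u,w)\le(a',u',w')$ means that $w=w'\circ(\alpha\otimes h)$ for some $\alpha:a\to a'$ and $h:u\to u'$.

If $p=(a,u,w)$ and $q=(b,x,w')$ is a port into $u$, their *composite* is $p*q=(ab,x,w\circ(a\otimes w'))$.

A *step* from $v$ to $v'$ is one of the following:

- an arrow $c:v\to v'$;
- the formal inverse $c^{-1}$ of an arrow $c:v'\to v$;
- when $v=v'$, a *test* $?q$ or a *mark* $!q$, where $q$ is a port into $v$.

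A *route* is a finite composable sequence of steps, written from left to right, with at most one mark. It is *marked* if it has a mark and *plain* otherwise. We write $\langle\rangle$ for an empty route, and $\sigma^\circ$ for $\sigma$ with its mark, if any, replaced by the corresponding test.

Informally, an element of an algebra moves along $c$ by coercion and along $c^{-1}$ by choosing a preimage. It passes $?q$ if it is the value of an operation at the port $q$. It passes $!q$ if, in addition, the arguments can be taken from a fixed small set. The next definition describes the movements available in every algebra.

**Definition 9 (runs).** For arrows $e,e'$ with a common domain $x$ and a plain route $\tau$, the relation $e\overset{\tau}{\rightsquigarrow}e'$ is generated, under possibly empty concatenation, by
$$e\overset{c}{\rightsquigarrow}c\circ e,\qquad c\circ e\overset{c^{-1}}{\rightsquigarrow}e,\qquad e\overset{?q}{\rightsquigarrow}e\quad\text{if }(I,x,e)\le q.$$
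A route $\rho$ starting at $u$ is *anchored* if $\mathrm{id}_u\overset{\rho^\circ}{\rightsquigarrow}e$ for some $e$.

For ports $p,p'$ with the same first component and routes $\sigma,\rho$, the relation $p\xrightarrow{\sigma/\rho}p'$ is generated, under possibly empty concatenation, by the following moves.

- **(O1)** $(a,z,w)\xrightarrow{\tau/\langle\rangle}(a,z,w')$ whenever $w\overset{\tau}{\rightsquigarrow}w'$.
- **(O2)** For $h:z\to z'$ and $w:az'\to v$, the move $(a,z,w\circ(a\otimes h))\xrightarrow{\langle\rangle/h}(a,z',w)$, and the reverse move with label $\langle\rangle/h^{-1}$.
- **(O3)** $p\xrightarrow{?q/?q'}p$ and $p\xrightarrow{!q/!q'}p$ whenever $p*q'\le q$.

In a run $p\xrightarrow{\sigma/\rho}p'$, the result of an operation moves along $\sigma$ while all its arguments move along $\rho$. The route $\sigma$ is marked if and only if $\rho$ is.

### 4.2 Tameness

A *claim* is a pair $(p,\sigma)$, where $p$ is a port into some $v$ and $\sigma$ is a marked route starting at $v$. There is only a small set of claims. A mark can be *delayed* to a later test:
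$$\sigma_1\;!q_1\;\sigma_2\;?q\;\sigma_3\quad\triangleright\quad\sigma_1\,\sigma_2\;!q\;\sigma_3 .$$

For sets $V$ and $R$ of claims, we define two further sets of claims.

- $D(V)$ consists of the claims $(p,\hat\sigma)$ such that $\sigma\triangleright\hat\sigma$ for some $(p,\sigma)\in V$.
- $\Phi(R)$ consists of the claims $(p,\sigma)$, with $p=(a,u,w)$, for which there is a run $p\xrightarrow{\sigma/\rho}p'$ such that $\rho$ is anchored and $(r,\rho)\in R$ for every port $r$ into $u$.

**Definition 10.** A set $V$ of claims is *closed* if every $R$ satisfying $R\subseteq D(V)\cup\Phi(R)$ is contained in $V$. The category $\mathbf M$ is *tame* if every closed set contains $(\mathbf 1_v,!\mathbf 1_v)$ for every $v\in\mathbf M$.

This definition refers only to the objects, arrows and tensor product of $\mathbf M$.

**Example 11.** If $\mathbf M$ is trivial, then $R=\{(\mathbf 1_I,!\mathbf 1_I)\}$ satisfies $R\subseteq\Phi(R)$ by (O3). Hence $\mathbf M$ is tame. This reflects the fact that, for an ordinary monad, the subalgebra generated by $G$ is an image of $TG$.

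**Theorem 12.** *For a small strict monoidal category $\mathbf M$, the following are equivalent.*

1. *$\mathbf M$ is tame.*
2. *Every $\mathbf M$-graded monad on $\mathbf{Set}$ is bounded.*
3. *For every such $T$, the functor $\mathrm{Alg}(T)\to[\mathbf M,\mathbf{Set}]$ is monadic.*
4. *The functor $\mathcal T\mapsto T^{\mathcal T}$ is an equivalence $\mathbf{GVar}_{\mathbf M}\simeq\mathbf{GMnd}^\infty_{\mathbf M}$.*
5. *For every such $T$, the category $\mathrm{Alg}(T)$ is cocomplete.*
6. *For every such $T$, the category $\mathrm{Alg}(T)$ has binary coproducts.*

*Proof.* The implication (1)⇒(2) is Proposition 14 below. Lemma 3 gives (2)⇒(3) and (2)⇒(5). Theorem 7 gives (3)⇒(4), and (5)⇒(6) is immediate.

If $\mathbf M$ is not tame, Proposition 19 provides a graded monad whose algebras lack a binary coproduct and whose forgetful functor has no left adjoint. By Theorem 7, no varietal theory induces this graded monad. Thus both (4) and (6) fail. ∎

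## 5 Free Models over Tame Gradings

Fix a graded monad $T$ and a large algebra $F$ generated by a small graded subset $G$. For a graded subset $S\subseteq F$ and a port $q=(b,x,w)$, put
$$q\langle S\rangle=\{\,w\cdot t[y]\mid Y\in\mathbf{Set},\ t\in T_bY,\ y:Y\to S(x)\,\}.$$
We use four properties of these sets.

- **(P1)** If $q\le q'$, then $q\langle S\rangle\subseteq q'\langle S\rangle$. This follows from naturality.
- **(P2)** If $y\in S(x)$ and $e:x\to v$, then $e\cdot y\in(I,x,e)\langle S\rangle$. This follows from the unit law.
- **(P3)** If $p=(a,z,w)$, $t\in T_aY$, and $y_i\in q\langle S\rangle\subseteq F(z)$ for all $i\in Y$, then $w\cdot t[y]\in(p*q)\langle S\rangle$. To see this, express all the $y_i$ over the disjoint union of their sets of variables and use associativity.
- **(P4)** If $S(x)$ is small, then $q\langle S\rangle$ is small, since it is an image of $T_b(S(x))$.

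An element *$S$-follows* a route if it can be moved through the successive steps as follows. Along $c$ it is coerced, and along $c^{-1}$ it is replaced by some preimage under $c$. At $?q$ it must lie in $q\langle F\rangle$, and at $!q$ it must lie in $q\langle S\rangle$. Tests and marks leave it unchanged.

**Lemma 13.**

1. *If $\rho$ is an anchored route starting at $u$, then every $y\in S(u)$ $S$-follows $\rho$.*
2. *Suppose that $(a,u,w)\xrightarrow{\sigma/\rho}p'$, that $t\in T_aY$, and that every $y_i\in F(u)$, $i\in Y$, $S$-follows $\rho$. Then $w\cdot t[y]$ $S$-follows $\sigma$.*

*Proof.* For (1), use the elements $e\cdot y$, where $e$ ranges over the states of a run of $\rho^\circ$ from $\mathrm{id}_u$. They pass the tests and the mark by (P1) and (P2).

For (2), move all the $y_i$ simultaneously. When the run is at $(a,z,w')$ and the arguments have reached $y'\in F(z)^Y$, use the element $w'\cdot t[y']$. Moves (O1) are justified by (P1) and (P2), applied to $t[y']\in F(az)$. Moves (O2) leave the element unchanged, by naturality. Moves (O3) are justified by (P3) and (P1). ∎

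**Proposition 14.** *If $\mathbf M$ is tame, then $F$ is small.*

*Proof.* Call $(p,\sigma)$ *$S$-valid* if every element of $p\langle F\rangle$ $S$-follows $\sigma$. Let $V$ be the set of claims that are $S$-valid for some small $S$. Since $V$ is small, a single small $S_0\supseteq G$ works for all its members. We show that $V$ is closed.

First we enlarge $S_0$ to deal with $D(V)$. Consider a claim in $V$, together with a decomposition of its route as $\sigma_1\,!q_1\,\sigma_2\,?q\,\sigma_3$. For each element of $q_1\langle S_0\rangle$ that can follow $\sigma_2\,?q\,\sigma_3$, choose one way of doing so. At the displayed test, the current element has the form $w\cdot t[y]$, where $w$ is the arrow of $q$ and $y$ is a small family. Add that family to $S_0$.

By (P4), only a small set of elements is added in total. Let $S$ be the graded subset generated by the enlarged family. An element that $S_0$-follows the original route can switch to the chosen continuation when it reaches $!q_1$. Hence every claim in $D(V)$ is $S$-valid.

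Now let $R\subseteq D(V)\cup\Phi(R)$. Call $y\in F(u)$ *good* if either $y\in G(u)$, or there is a port $r$ into $u$ such that $y\in r\langle F\rangle$ and $y$ $S$-follows $\rho$ for every $(r,\rho)\in R$. We assert:

> If $p=(a,u,w)$, $t\in T_aY$, and all $y_i\in F(u)$ are good, then $w\cdot t[y]$ $S$-follows $\sigma$ for every $(p,\sigma)\in R$.

For $(p,\sigma)\in D(V)$ this has just been proved. Otherwise, take a run $p\xrightarrow{\sigma/\rho}p'$ witnessing $(p,\sigma)\in\Phi(R)$. Each $y_i$ $S$-follows $\rho$: by Lemma 13(1) if it belongs to $G$, and by goodness otherwise. Lemma 13(2) proves the assertion.

The good elements are therefore closed under operations and coercions, and they contain $G$. So every element is good, and the assertion shows that $R\subseteq V$.

Thus $V$ is closed. By tameness it contains $(\mathbf 1_v,!\mathbf 1_v)$. Hence $F(v)=\mathbf 1_v\langle F\rangle\subseteq\mathbf 1_v\langle S_0\rangle$, which is small by (P4). ∎

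## 6 Failure of Free Models

Throughout this section, $V$ is a closed set of claims omitting $(\mathbf 1_{v_0},!\mathbf 1_{v_0})$ for some $v_0$. We construct structures $A_\theta$, one for each ordinal $\theta$, in which a fixed small family generates at least $|\theta|$ elements. We then show that their common equational theory is tractable.

Define a decreasing sequence of sets of claims by
$$R_\varepsilon=\bigcap_{\varepsilon'<\varepsilon}\bigl(D(V)\cup\Phi(R_{\varepsilon'})\bigr),$$
where $R_0$ is the set of all claims. Choose an ordinal $\kappa$ with $R_\kappa=R_{\kappa+1}$. Since $V$ is closed,
$$R_\kappa\subseteq V,\qquad\text{and}\qquad D(V)\subseteq R_\varepsilon\ \text{ for all }\varepsilon. \tag{1}$$

### 6.1 Carriers

An *observation at $v$* is a triple $(\ell,\sigma,c)$, where $\sigma$ is a route and $c$ is an arrow from $v$ to the end of $\sigma$. The label $\ell$ is of one of three kinds.

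| Label | Parameters | Route $\sigma$ |
|---|---|---|
| $\mathsf{pin}(j,u)$ | $j\in\{0,1\}$, $u\in\mathbf M$ | plain, starting at $u$ |
| $\mathsf{cert}(r,\varepsilon)$ | $r$ a port into $u$, $\varepsilon\le\kappa$ | marked, starting at $u$ |
| $\mathsf{stamp}(r,\delta)$ | $r$ a port into $u$, $\delta<\theta$ | plain, starting at $u$ |

Pins identify generators. Certificates record approximate proofs of claims. Stamps distinguish elements by ordinals, and a sufficiently strong certificate erases this distinction.

For a set $y$ of observations and a plain route $\sigma$ ending at $v'$, we say that $(r,\sigma,c)$ is *blurred in $y$* if
$$(\mathsf{cert}(r,\kappa),\ \sigma\,!\mathbf 1_{v'},\ c)\in y.$$

**Definition 15.** The set $A_\theta(v)$ consists of all sets $y$ of observations at $v$ that satisfy the following conditions.

- **(A1)** If $(\ell,\sigma,c)\in y$ and $c\overset{\tau}{\rightsquigarrow}c'$, then $(\ell,\sigma\tau,c')\in y$.
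- **(A2)** The route of each pin observation in $y$ is anchored. If $(\mathsf{cert}(r,\varepsilon),\sigma,c)\in y$, then $(r,\sigma)\in R_\varepsilon$.
- **(A3)** If $(\mathsf{cert}(r,\kappa),\sigma,c)\in y$ and $\sigma\triangleright\hat\sigma$, then $(\mathsf{cert}(r,\varepsilon),\hat\sigma,c)\in y$ for all $\varepsilon\le\kappa$.
- **(A4)** The set $\{\delta\mid(\mathsf{stamp}(r,\delta),\sigma,c)\in y\}$ is all of $\theta$ if $(r,\sigma,c)$ is blurred in $y$. Otherwise it has at most one element.

For $h:v\to v'$, put $h\cdot y=\{(\ell,\sigma,c)\mid(\ell,\sigma,c\circ h)\in y\}$.

Since $c\overset{\tau}{\rightsquigarrow}c'$ implies $c\circ h\overset{\tau}{\rightsquigarrow}c'\circ h$, coercion preserves these conditions. Thus $A_\theta$ is a small graded set.

We say that $y\in A_\theta(z)$ *accepts* $(\ell,\rho)$ if $(\ell,\rho,\mathrm{id}_z)\in y$. For $h:z\to z'$, condition (A1) gives
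$$\begin{aligned}y\text{ accepts }(\ell,\rho)&\implies h\cdot y\text{ accepts }(\ell,\rho h),\\ h\cdot y\text{ accepts }(\ell,\rho)&\implies y\text{ accepts }(\ell,\rho h^{-1}).\end{aligned} \tag{2}$$

### 6.2 Operations

Let $P_u$ be the set of ports into $u$. The signature $\Sigma$ has a symbol $f_{a,u,\gamma}$ for all $a,u\in\mathbf M$ and every ordinal $\gamma$. Its grade is $a$ and its arity is $J=\{0,1\}\sqcup(P_u\times\gamma)$. We call $\gamma$ its *index*.

To interpret this symbol at $y\in A_\theta(z)^J$, consider any port $p=(a,u,w_0)$ and any run
$$p\xrightarrow{\sigma/\rho}(a,z,w)$$
such that $y_j$ accepts $(\mathsf{pin}(j,u),\rho^\circ)$ for both $j=0$ and $j=1$. Such a run gives rise to *basic observations* at $az$ as follows.

- If $\sigma$ is marked and $\varepsilon\le\kappa$, then $(\mathsf{cert}(p,\varepsilon),\sigma,w)$ is basic provided that, for every $r\in P_u$ and every $\varepsilon'<\varepsilon$, some $y_i$ accepts $(\mathsf{cert}(r,\varepsilon'),\rho)$.
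- If $\sigma$ is plain and $\gamma<\theta$, then $(\mathsf{stamp}(p,\gamma),\sigma,w)$ is basic provided that $y_{(r,\delta)}$ accepts $(\mathsf{stamp}(r,\delta),\rho)$ for every $(r,\delta)\in P_u\times\gamma$.

To obtain $f_{a,u,\gamma}(y)$, take all basic observations and close them under (A3). Then add all stamps $(\mathsf{stamp}(r,\delta),\sigma,c)$ with $\delta<\theta$ and $(r,\sigma,c)$ blurred. The result contains no pins.

**Lemma 16.** *These operations make $A_\theta$ a $\Sigma$-structure.*

*Proof.* Conditions (A3) and (A4) hold by construction, since all basic stamps carry the same ordinal $\gamma$.

For (A2), consider a basic observation $(\mathsf{cert}(p,\varepsilon),\sigma,w)$. Applying (A2) to the arguments shows that $\rho$ is anchored and that $(r,\rho)\in R_{\varepsilon'}$ for all $r\in P_u$ and $\varepsilon'<\varepsilon$. Thus $(p,\sigma)\in\Phi(R_{\varepsilon'})$ for all $\varepsilon'<\varepsilon$, and so $(p,\sigma)\in R_\varepsilon$. Closing under (A3) preserves (A2), by (1).

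For (A1), the basic observations are closed under appending $\tau$, by (O1). Since $\sigma\triangleright\hat\sigma$ implies $\sigma\tau\triangleright\hat\sigma\tau$, the same holds for all certificates. Suppose that $(r,\sigma,c)$ is blurred and that $c\overset{\tau}{\rightsquigarrow}c'$. Omitting subscripts on $\mathbf 1$, we have $c'\overset{?\mathbf 1}{\rightsquigarrow}c'$. The value therefore contains $(\mathsf{cert}(r,\kappa),\sigma\,!\mathbf 1\,\tau\,?\mathbf 1,c')$. By (A3), the triple $(r,\sigma\tau,c')$ is blurred. This proves (A1) for the remaining stamps.

For naturality, let $h:z\to z'$. An observation $(\ell,\sigma,w)$ is basic for $h\cdot y$ if and only if $(\ell,\sigma,w\circ(a\otimes h))$ is basic for $y$. In each direction, append the appropriate move (O2) to the witnessing run and use (2). The other observations are added separately for each third component. Hence $f_{a,u,\gamma}(h\cdot y)=(a\otimes h)\cdot f_{a,u,\gamma}(y)$. ∎

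### 6.3 Tractability

Fix a set of variables $X$ and an infinite cardinal $\lambda$ at least as large as $|X|$, $|\kappa|$ and the number of arrows of $\mathbf M$. We show that terms whose head symbol has index at least $\lambda^+$ carry only blurred stamps.

**Lemma 17.** *Let $s$ be a term of grade $m$, let $y\in A_\theta(z)^X$, and let $(m,z,w)\le q$. If $\ell$ is a pin or certificate label and $(\ell,\sigma,w)\in|s|(y)$, then $(\ell,\sigma\,?q,w)\in|s|(y)$.*

*Proof.* We use induction on $s$. For a variable, apply (A1). For $c_\alpha(s')$ with $\alpha:m'\to m$, apply the induction hypothesis to the port $(m',z,w\circ(\alpha\otimes z))\le(m,z,w)$.

Let $s=f_{a,u,\gamma}(s_i)_i$, with the $s_i$ of grade $b$. The label must be a certificate. Since appending a test commutes with $\triangleright$, it suffices to consider a basic one, witnessed by a run $p\xrightarrow{\sigma/\rho}(a,bz,w)$. Put $q'=(b,z,\mathrm{id})$. Then
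$$(a,bz,w)*q'=(m,z,w)\le q,$$
so (O3) extends the run by $?q/?q'$. By induction, each pin or certificate accepted by $|s_i|(y)$ is still accepted after appending $?q'$. The extended run therefore witnesses the required observation. ∎

**Lemma 18.** *Let $s$ be a term over $X$ whose head symbol has index $\gamma\ge\lambda^+$. For every $\theta$ and $y\in A_\theta(z)^X$, if $(\mathsf{stamp}(r,\delta),\sigma,w)\in|s|(y)$, then $(r,\sigma,w)$ is blurred in $|s|(y)$.*

*Proof.* There are at most $\lambda$ triples $(r,\sigma,c)$. By (A4), at most $\lambda$ ordinals occur in unblurred stamps of the elements $y(x)$. Choose $\delta_0<\lambda^+$ such that none of these ordinals lies in $[\delta_0,\lambda^+)$. Note that $\delta_0+\kappa<\lambda^+$.

We prove the following statement by induction on a term $t$ of grade $m$:

> $(*)$ If $\varepsilon\le\kappa$, $(m,z,w)\le q$, and $(\mathsf{stamp}(r,\delta_0+\varepsilon),\sigma,w)\in|t|(y)$, then $(\mathsf{cert}(r,\varepsilon),\sigma\,!q,w)\in|t|(y)$.

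Suppose first that $(r,\sigma,w)$ is blurred. Lemma 17 gives $(\mathsf{cert}(r,\kappa),\sigma\,!\mathbf 1\,?q,w)\in|t|(y)$, and (A3) gives the conclusion.

Now suppose that it is not blurred. By the choice of $\delta_0$, the term $t$ is not a variable. Coercions are handled as in Lemma 17.

In the remaining case, $t=f_{a,u,\gamma'}(t_i)_i$ and the stamp is basic, so $\gamma'=\delta_0+\varepsilon$. For later use, we assume only that $(\mathsf{stamp}(r,\gamma'),\sigma,w)$ is basic and that $\gamma'\ge\delta_0+\varepsilon$. Let $b$ be the grade of the $t_i$, and let $r\xrightarrow{\sigma/\rho}(a,bz,w)$ witness the stamp. Put $q'=(b,z,\mathrm{id})$ and extend the run by $!q/!q'$, using (O3).

By Lemma 17, the arguments in positions $0$ and $1$ accept their pins along $\rho\,?q'=(\rho\,!q')^\circ$. For $r'\in P_u$ and $\varepsilon'<\varepsilon$, there is an argument in position $(r',\delta_0+\varepsilon')$, and it accepts $(\mathsf{stamp}(r',\delta_0+\varepsilon'),\rho)$. By induction it accepts $(\mathsf{cert}(r',\varepsilon'),\rho\,!q')$. Hence $(\mathsf{cert}(r,\varepsilon),\sigma\,!q,w)$ is basic. This proves $(*)$.

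Finally, let $m$ be the grade of $s$. A stamp in $|s|(y)$ that is not basic is blurred by construction. For a basic stamp, $\gamma\ge\delta_0+\kappa$, so the preceding argument applies with $\varepsilon=\kappa$ and $q=(m,z,w)$. It gives $(\mathsf{cert}(r,\kappa),\sigma\,!q,w)\in|s|(y)$. Appending $?\mathbf 1$ by (A1) and applying (A3) shows that $(r,\sigma,w)$ is blurred. ∎

**Proposition 19.** *If $\mathbf M$ is not tame, there is a graded monad $T$ such that $\mathrm{Alg}(T)$ lacks a binary coproduct and its forgetful functor to graded sets has no left adjoint.*

*Proof.* Let $\mathcal T$ have signature $\Sigma$ and, as axioms, all equations that hold in every $A_\theta$. Thus $s\equiv t$ if and only if $s$ and $t$ agree in every $A_\theta$.

*The theory is tractable.* Call the pin and certificate observations of an element its *core*. The possible cores at $v$ lie in a small set $K(v)$ independent of $\theta$. The core of the value of an operation or coercion is computed from the cores of its arguments, by a formula independent of $\theta$. A term of grade $m$ over $X$ therefore determines a family of maps $K(z)^X\to K(mz)$. There is only a small set of such families.

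By Lemma 18 and (A4), the value of a term with head index at least $\lambda^+$ is determined by its core. Such terms thus fall into a small set of $\equiv$-classes. Choose a representative of each class. Every term over $X$ is equivalent to one built from variables and these representatives, using coercions and symbols of index less than $\lambda^+$. There is only a small set of such terms. Put $T=T^{\mathcal T}$.

*A fixed family generates arbitrarily large models.* For $j\in\{0,1\}$, define
$$x_u^j=\{(\mathsf{pin}(j,u),\sigma,c)\mid\mathrm{id}_u\overset{\sigma}{\rightsquigarrow}c\}\in A_\theta(u).$$
For $p=(a,u,w)$ and $\gamma<\theta$, define recursively
$$t_{p,\gamma}=w\cdot f_{a,u,\gamma}\bigl(x^0_u,\ x^1_u,\ (t_{r,\delta})_{r\in P_u,\,\delta<\gamma}\bigr).$$
By induction, using the empty run, $t_{p,\gamma}$ accepts $(\mathsf{stamp}(p,\gamma),\langle\rangle)$.

Take $p=\mathbf 1_{v_0}$. The triple $(p,\langle\rangle,\mathrm{id})$ is not blurred in any element, since otherwise (A2) and (1) would put $(\mathbf 1_{v_0},!\mathbf 1_{v_0})$ in $V$. By (A4), the elements $t_{p,\gamma}$ for $\gamma<\theta$ are distinct. So the $x_u^j$ generate at least $|\theta|$ elements of $A_\theta$.

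*There is no universal object.* Let $B_j$ consist of the empty element at every grade and all coercions of the elements $x_u^j$. Basic observations require both kinds of pin, so every operation on $B_j$ returns the empty element. Thus $B_j$ is a submodel of every $A_\theta$ and is independent of $\theta$.

Suppose that there were a coproduct of the models $B_0$ and $B_1$, or a free model on the disjoint union of their carriers. It would map to every $A_\theta$, with image a submodel containing all the $x_u^j$. It would therefore have at least $|\theta|$ elements for every $\theta$, which is impossible. Theorem 7 transfers this conclusion from models to $T$-algebras. ∎

## 7 Grading by Ordered Monoids

### 7.1 A Criterion in Terms of Residuals

Let $\mathbf M$ be a partially ordered monoid with monotone multiplication. A *residual of $v$ by $a$* is a maximal element of $\{u\mid au\le v\}$. It is *proper* if it differs from $v$. Put
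$$\mathrm{St}(v)=\{a\mid v\text{ is a residual of }v\text{ by }a\}.$$
This set always contains $I$.

We say that $\mathbf M$ has *enough residuals* if every solution $u$ of $au\le v$ lies below a residual of $v$ by $a$. Finite ordered monoids, discretely ordered monoids and quantales have this property.

**Theorem 20.** *A tame partially ordered monoid satisfies the following conditions.*

- **(R1)** *There is no infinite sequence $v_0,v_1,\dots$ in which each $v_{i+1}$ is a proper residual of $v_i$ by some element.*
- **(R2)** *Every $\mathrm{St}(v)$ has a greatest element.*

*If $\mathbf M$ has enough residuals, these conditions are also sufficient for tameness.*

*Proof.* We write $(a,u;v)$ for the port given by $au\le v$.

*Necessity.* If (R1) fails, let $Z$ be the set of members of an offending sequence. If (R2) fails at $v$, let $Z=\{v\}$. Let $Q$ consist of the ports $(a,u;v)$ such that $u,v\in Z$ and $u$ is a residual of $v$ by $a$. We first check:

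> $(\dagger)$ For no $u\in Z$ is there a port $(b,u;u)$ above all ports of $Q$ into $u$.

In the first case, let $v_{i+1}$ be a proper residual of $v_i$ by $a$. The inequality $(a,v_{i+1};v_i)\le(b,v_i;v_i)$ would give $v_{i+1}\le v_i$ and $av_i\le bv_i\le v_i$, contradicting maximality.

In the second case, such a $b$ would be an upper bound of $\mathrm{St}(v)$. In particular $I\le b$, so $bx\le v$ implies $x\le v$. Thus $b\in\mathrm{St}(v)$, contradicting the failure of (R2).

Call $(p,\sigma)$ *excluded* if $p\in Q$ and $\sigma$ visits only its starting object. Let $V$ be the set of all other claims. It omits $(\mathbf 1_v,!\mathbf 1_v)$ for $v\in Z$, so it suffices to show that $V$ is closed.

Let $R\subseteq D(V)\cup\Phi(R)$, and suppose that $R$ contains an excluded claim $(p,\sigma)$, with $p=(a,u;v)$ and mark $!q$. Delaying does not change the objects visited, so this claim is not in $D(V)$. Take a run $p\xrightarrow{\sigma/\rho}p'$ witnessing its membership in $\Phi(R)$.

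Every object $z$ visited by $\rho$ satisfies $az\le v$. Anchoring gives $u\le z$, so $z=u$ by maximality. The run therefore stays at $p$, and the mark $!q'$ of $\rho$ satisfies
$$\mathbf 1_u\le q',\qquad p\le p*q'\le q.$$
Writing $q'=(b,x;u)$, we have $u\le x\le bx\le u$. Hence $q'=(b,u;u)$.

We have shown, in particular, that the port of an excluded claim in $R$ lies below the port in its mark. For every $r\in Q$ into $u$, the claim $(r,\rho)$ is excluded and belongs to $R$. Thus $r\le(b,u;u)$ for all such $r$, contradicting $(\dagger)$.

*Sufficiency.* By Theorem 12, it suffices to show that a large algebra $F$ generated by a small $G$ is small. By (R1), we may prove that $F(v)$ is small assuming that $F(x)$ is small for every proper residual $x$ of $v$.

By (P4), there is a small graded subset $S$ containing $G$ and all the sets $(a,x;v)\langle F\rangle$ in which $x$ is a proper residual of $v$ by $a$. Let $b$ be the greatest element of $\mathrm{St}(v)$, and put $q=(b,v;v)$. Since $I\le b$, we have $S(v)\subseteq q\langle S\rangle$.

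For $a\in\mathrm{St}(v)$, we also have $ab\in\mathrm{St}(v)$. Indeed, $abv\le v$. If $v\le x$ and $abx\le v$, then $v\le x\le bx$, so maximality for $a$ gives $bx=v$ and hence $x=v$. It follows that $ab\le b$.

We show, by induction on the generation of $F$, that for $u\le v$ every element of $F(u)$ is coerced into $q\langle S\rangle$. This holds for elements of $G$. Consider an element obtained at a port $(a,x;u)$ from earlier elements of $F(x)$. Choose a residual $x'\ge x$ of $v$ by $a$.

If $x'\ne v$, the coerced element belongs to $S(v)$. If $x'=v$, then $x\le v$ and $a\in\mathrm{St}(v)$. By induction, the arguments are coerced into $q\langle S\rangle$. By (P3) and (P1), the result is coerced into $(ab,v;v)\langle S\rangle\subseteq q\langle S\rangle$.

Thus $F(v)=q\langle S\rangle$, which is small. ∎

### 7.2 Examples

**Example 21 (sets of effects).** Let $\mathbf M$ be a join-semilattice with least element, with join as multiplication. The only possible residual of $v$ is $v$, and $\mathrm{St}(v)=\{a\mid a\le v\}$. Hence $\mathbf M$ is tame. This covers grading by sets of memory locations.

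**Example 22 (exceptions).** The exception monoid of [5, 7] consists of the nonempty subsets of $\top=\mathrm{Ex}\cup\{\mathrm{Ok}\}$, ordered by inclusion. The product $au$ is $(a\setminus\{\mathrm{Ok}\})\cup u$ if $\mathrm{Ok}\in a$, and is $a$ otherwise. When $au\le v$ has a solution, its greatest solution is $v$ in the first case and $\top$ in the second. Moreover, $\mathrm{St}(v)$ has greatest element $v\cup\{\mathrm{Ok}\}$. This monoid is therefore tame.

**Example 23 (discrete monoids).** A discretely ordered monoid is tame if and only if there is no infinite sequence $v_i=a_iv_{i+1}$ with every $a_i\ne I$. Thus free monoids, including $(\mathbb N,+)$, are tame. Nontrivial groups, nontrivial finite monoids and $(\mathbb R_{\ge0},+)$ are not. In particular, Theorem 12(3) already fails for the two-element group.

**Example 24 (costs, lengths and traces).** The monoid $(\mathbb N,+,\le)$ is tame: the residual of $v$ by $a\le v$ is $v-a$, and $\mathrm{St}(v)=\{0\}$.

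The monoid $(\mathbb N,\times,\le)$, which grades lists by bounds on their length, is not tame. Here $\mathrm{St}(0)=\{1,2,\dots\}$ has no greatest element.

The quantale of languages over a nonempty alphabet is not tame either. The languages of even-length and odd-length words are residuals of each other by the language of one-letter words.

## 8 Related Work

*Theories for graded monads.* The starting point of this paper is Kura's finitary equivalence [7]. Milius, Pattinson and Schröder [11], building on Smirnov [12], relate $\mathbb N$-graded monads to graded theories. Large infinitary signatures and the smallness condition that we call tractability appear in this line of work [3]. Theorem 7 combines these two settings, and we claim no new method for it. The main contribution is Theorem 12, which concerns generators of arbitrary grades. We know of no earlier characterization of the gradings for which such free models always exist.

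*Flexible grading.* McDermott and Uustalu [10] and Katsumata, McDermott, Uustalu and Wu [6] study flexibly graded monads, which in particular are monads on graded sets. Their passage from graded monads to flexible presentations uses a colimit-preservation hypothesis on the graded monad. Theorem 12 determines when a monad on graded sets with the same algebras always exists without such a hypothesis. The general correspondence of Bourke and Garner [1] uses a small category of arities, so it does not address this question.

*Unranked monads.* The case of a trivial grading is classical and goes back to Linton [8]. Bowler, Goncharov, Levy and Schröder [2] show that certain tensors of monads do not exist by first proving that a large theory has small free algebras, and then constructing arbitrarily large algebras with a fixed generating set. Section 6 follows this overall strategy. What is specific to our setting is the construction of such a theory from any failure of tameness.

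## 9 Conclusions and Future Work

Graded algebraic theories and graded Lawvere theories describe all graded monads on $\mathbf{Set}$, with no restriction on rank. The further classical properties of monadicity and cocompleteness hold for all $\mathbf M$-graded monads exactly when $\mathbf M$ is tame.

The general criterion combines induction and coinduction, and we have reduced it to elementary conditions only for ordered monoids with enough residuals. It would be useful to simplify it for other classes, and to determine whether it is decidable for finite monoidal categories. Our proofs also use cardinality and choice in $\mathbf{Set}$, and we leave other base categories open.

## References

1. Bourke, J., Garner, R.: Monads and theories. Advances in Mathematics 351 (2019). arXiv:1805.04346
2. Bowler, N., Goncharov, S., Levy, P.B., Schröder, L.: Exploring the boundaries of monad tensorability on Set. Logical Methods in Computer Science 9(3) (2013). arXiv:1309.2128
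3. Dorsch, U., Milius, S., Schröder, L.: Graded monads and graded logics for the linear time – branching time spectrum. In: CONCUR 2019. arXiv:1812.01317
4. Fujii, S., Katsumata, S., Melliès, P.-A.: Towards a formal theory of graded monads. In: FoSSaCS 2016
5. Katsumata, S.: Parametric effect monads and semantics of effect systems. In: POPL 2014
6. Katsumata, S., McDermott, D., Uustalu, T., Wu, N.: Flexible presentations of graded monads. Proceedings of the ACM on Programming Languages 6(ICFP) (2022)
7. Kura, S.: Graded algebraic theories. In: FoSSaCS 2020. arXiv:2002.06784
8. Linton, F.E.J.: Some aspects of equational categories. In: Proceedings of the Conference on Categorical Algebra, La Jolla 1965. Springer (1966)
9. Mac Lane, S.: Categories for the Working Mathematician, 2nd edn. Springer (1998)
10. McDermott, D., Uustalu, T.: Flexibly graded monads and graded algebras. In: MPC 2022. LNCS 13544, pp. 102–128. Springer (2022)
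11. Milius, S., Pattinson, D., Schröder, L.: Generic trace semantics and graded monads. In: CALCO 2015
12. Smirnov, A.L.: Graded monads and rings of polynomials. Journal of Mathematical Sciences 151 (2008)
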